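\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\title{On the vanishing at $s=1$ of divisor series with odd periodic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M41, 11M20 (primary), 11R18 (secondary)}
\keywords{Chowla's problem, divisor function, cotangent sums, Dirichlet $L$-values}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $d_k$ be the $k$-fold divisor function. We give a short proof that the odd $p$-periodic functions $f:\Z\to\Q$ for which $\sum_{n\geq1}d_k(n)f(n)n^{-s}$ vanishes at $s=1$ form a space of dimension
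\[
\frac{p-1}2-\frac{p-1}{(2k,p-1)}.
\]
The same holds over any number field meeting the $p$-th cyclotomic field only in $\Q$.

Bettin and Martin obtained this number as a lower bound and showed that it is attained when $(2k,p-1)\leq4$. Our argument evaluates no determinants and treats all $k$ and $p$ at once. It therefore also gives the equality in the cases they left open.
\end{abstract}

\maketitle

\section{Introduction}
Fix an odd prime $p$ and an integer $k\geq1$, and write $\xi_n:=e^{2\pi i/n}$. For a field $K\subseteq\C$, let $V_K$ be the $K$-vector space of odd $p$-periodic functions $f:\Z\to K$. It has dimension $\frac{p-1}2$, with $f(1),\dots,f(\frac{p-1}2)$ as coordinates. To $f\in V_\C$ we attach the series
\[
D_k(s,f):=\sum_{n\geq1}\frac{d_k(n)f(n)}{n^s}\qquad(\Re(s)>1),
\]
where $d_k(n)$ counts the ordered factorizations of $n$ into $k$ positive integers. The odd Dirichlet characters $\chi$ modulo $p$ form a basis of $V_\C$, and $D_k(s,\chi)=L(s,\chi)^k$. Hence $D_k(s,f)$ extends to an entire function, and
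\begin{equation}\label{expand}
D_k(1,f)=\sum_{\chi\text{ odd}}a_\chi L(1,\chi)^k\qquad\text{for}\qquad f=\sum_{\chi\text{ odd}}a_\chi\chi .
\end{equation}

For $k=1$, the question of whether this value can be zero goes back to Chowla, who proved in~\cite{Cho} that it cannot if $f\in V_\Q$ is non-zero. Equivalently, the numbers $\cot(\pi a/p)$ with $1\leq a\leq\frac{p-1}2$ are linearly independent over $\Q$. Okada~\cite{Oka} extended this to composite moduli, and his paper gives references to other proofs by Hasse, Iwasawa and Ayoub. Baker, Birch and Wirsing~\cite{BBW} removed the parity assumption and allowed values in any number field $K$ with $K\cap\Q(\xi_p)=\Q$. The problem for general $k$ was introduced by Bettin and Martin~\cite{BM}, who discovered that vanishing does occur when $k\geq2$. We prove their main theorem in the following sharp form.

\begin{theo}\label{mt}
Let $K\subset\C$ be a number field with $K\cap\Q(\xi_p)=\Q$, and put $V_0:=\{f\in V_K\mid D_k(1,f)=0\}$. Then
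\begin{equation}\label{dim}
\dim_K(V_0)=\frac{p-1}2-\frac{p-1}{(2k,p-1)}.
\end{equation}
In terms of $r:=(k,p-1)$ and the $2$-adic valuation $v_2$, this reads
\begin{equation}\label{me}
\dim_K(V_0)=
\begin{cases}
\frac{r-1}r\dim_K(V_K) & \text{if $v_2(p-1)>v_2(k)$,}\\[2pt]
\frac{r-2}r\dim_K(V_K) & \text{if $v_2(p-1)\leq v_2(k)$.}
\end{cases}
\end{equation}
Thus $V_0=\{0\}$ exactly when $r=1$, or $r=2$ and $p\equiv3\pmod4$.
\end{theo}

Theorem~1 of~\cite{BM} consists of the inequality ``$\geq$'' in~\eqref{me}, the last assertion, and the equality when $r\leq2$ or when $r=4$ and $p\equiv5\pmod8$. These are the cases where $(2k,p-1)\leq4$. Bettin and Martin expected the equality to hold in all other cases too, and we know of no earlier proof of this.

In~\cite{BM} the dimension of $V_0$ is studied jointly with the linear independence of the values $L(1,\chi)^k$. Our proof of Theorem~\ref{mt} needs no such independence result, but one can be deduced afterwards.

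\begin{theo}\label{mt2}
\textup{(i)} Let $S$ be a set of odd characters modulo $p$. The numbers $L(1,\chi)^k$ with $\chi\in S$ are linearly independent over $\Q(\xi_{p-1})$ if and only if the characters $\chi^k$ with $\chi\in S$ are distinct.

\textup{(ii)} If $(2k,p-1)\leq4$, then the $\frac{p-1}2$ numbers $L(1,\chi)^k$ with $\chi$ odd are linearly independent over $\Q$.
\end{theo}

Part (ii) is the unconditional part of~\cite[Theorem~2]{BM}. We do not revisit the statements of that paper which assume Schanuel's conjecture.

Let us compare the two proofs. Bettin and Martin write $D_k(1,f)$ as a sum of products of $k$ cotangents, and take Galois conjugates of the equation $D_k(1,f)=0$ to get a linear system for $f$. To bound its rank from below they evaluate a particular minor of circulant type. This minor is a product of linear combinations of the $L(1,\chi)^k$, which then have to be proved non-zero case by case. We keep their cotangent sum, but we do not select a minor. Instead we write the system with a \emph{rational} matrix, whose rank may be computed over $\C$. Over $\C$ we are free to take $f$ to be a character, so each $L(1,\chi)^k$ appears on its own and there is no cancellation to rule out. All that is needed is Dirichlet's theorem that $L(1,\chi)\neq0$ for every non-principal character $\chi$ (see~\cite[Chapters~1 and~4]{Dav}). For odd $\chi$ modulo $p$ this fact cannot be avoided, since it follows from Theorem~\ref{mt} with $k=1$ and $K=\Q(\xi_{p-1})$. It enters~\cite{BM} through the class number formula.

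Finding a dimension by counting characters is a classical idea. The conjugates of a single cyclotomic number span a $\Q$-space whose dimension is the number of its non-zero character coordinates in the sense of Leopoldt~\cite{Leo}, and Girstmair~\cite{Gir1} applied this theory to cotangent values (see also~\cite[Section~6]{Gir2}). Our argument can be seen as a version of this idea for several Galois orbits at once, though it uses no result from those papers.

We now define the linear system. Let $\Phi_p(X):=1+X+\dots+X^{p-1}$. As $1-X$ is prime to $\Phi_p$, we can fix $P\in\Q[X]$ with $(1-X)P(X)\equiv1+X\pmod{\Phi_p}$. Then
\begin{equation}\label{P}
P(\xi_p^m)=\frac{1+\xi_p^m}{1-\xi_p^m}=i\cot\Big(\frac{\pi m}p\Big)\qquad(p\nmid m).
\end{equation}
For $f\in V_\C$, let $R_f$ be the polynomial of degree less than $p-1$ such that
\begin{equation}\label{R}
R_f(X)\equiv\sum_{m_1,\dots,m_k=1}^{p-1}f(m_1\cdots m_k)P(X^{m_1})\cdots P(X^{m_k})\pmod{\Phi_p}.
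\end{equation}
Its $p-1$ coefficients are linear forms in $f(1),\dots,f(\frac{p-1}2)$ with rational coefficients. Our system is $R_f=0$, and everything follows from one evaluation.

\begin{prop}\label{values}
For every odd character $\chi$ modulo $p$ and every $c$ prime to $p$,
\begin{equation}\label{key}
R_\chi(\xi_p^c)=\Big(\frac{2ip}\pi\Big)^kL(1,\chi)^k\,\overline\chi(c)^k .
\end{equation}
Consequently, $R_f(\xi_p)=(2ip/\pi)^kD_k(1,f)$ for all $f\in V_\C$.
\end{prop}

The last identity is a form of~\cite[Proposition~2]{BM}, and the dependence on $c$ in~\eqref{key} corresponds to the Galois action described in~\cite[Section~2]{BM}. We prove both below.

\section{The polynomial $R_f$}
We first recall a classical formula, together with its proof.

\begin{lemma}\label{cot}
If $\chi$ is an odd character modulo $p$, then
\[
L(1,\chi)=\frac\pi{2p}\sum_{m=1}^{p-1}\chi(m)\cot\Big(\frac{\pi m}p\Big).
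\]
\end{lemma}
\begin{proof}
Since $\chi(n)/n$ is even in $n$, we have
\[
2L(1,\chi)=\lim_{N\to\infty}\sum_{0<|n|<Np}\frac{\chi(n)}n
=\frac1p\sum_{m=1}^{p-1}\chi(m)\lim_{N\to\infty}\sum_{-N\leq j<N}\frac1{j+m/p}.
\]
The inner limit is $\pi\cot(\pi m/p)$ by Euler's partial fraction expansion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{values}]
For $f=\chi$ the sum in~\eqref{R} is a $k$-th power. Evaluating it at the root $\xi_p^c$ of $\Phi_p$ and taking $cm$ as a new variable modulo $p$, we get
\[
R_\chi(\xi_p^c)=\bigg(\sum_{m=1}^{p-1}\chi(m)P(\xi_p^{cm})\bigg)^k
=\overline\chi(c)^k\bigg(\sum_{m=1}^{p-1}\chi(m)P(\xi_p^{m})\bigg)^k.
\]
By~\eqref{P} and Lemma~\ref{cot}, the last sum is $(2ip/\pi)L(1,\chi)$. This proves~\eqref{key}. The second assertion follows from the case $c=1$, by~\eqref{expand} and linearity.
\end{proof}

\section{The solutions of $D_k(1,f)=0$}

\begin{proof}[Proof of Theorem~\ref{mt}]
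Let $M$ be the rational matrix expressing the coefficients of $R_f$ in terms of $f(1),\dots,f(\frac{p-1}2)$. Its rank is the same over $K$ and over $\C$.

We begin over $K$. Since $\Q(\xi_p)/\Q$ is Galois and $K\cap\Q(\xi_p)=\Q$, the number $\xi_p$ has degree $p-1$ over $K$. For $f\in V_K$ the polynomial $R_f$ lies in $K[X]$ and has degree less than $p-1$. So Proposition~\ref{values} gives
\begin{equation}\label{equiv}
D_k(1,f)=0\iff R_f(\xi_p)=0\iff R_f=0\qquad(f\in V_K).
\end{equation}
Therefore $\dim_K(V_0)=\frac{p-1}2-\rank M$.

Over $\C$, the rank of $M$ is the dimension of the span of the $R_\chi$ with $\chi$ odd. A polynomial of degree less than $p-1$ is determined by its values at $\xi_p,\dots,\xi_p^{p-1}$, so we may replace $R_\chi$ by the function $c\mapsto R_\chi(\xi_p^c)$ on $(\Z/p\Z)^*$. By~\eqref{key} and $L(1,\chi)\neq0$, this function is a non-zero multiple of the character $\overline\chi^{\,k}$. Distinct characters are linearly independent, and so
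\begin{equation}\label{rank}
\rank M=\#\{\chi^k\mid\chi\text{ odd}\}.
\end{equation}
If $\eta$ generates the group of characters modulo $p$, the odd characters are the odd powers of $\eta$. Their $k$-th powers form the coset $\eta^k\langle\eta^{2k}\rangle$, which has $(p-1)/(2k,p-1)$ elements. This proves~\eqref{dim}.

To obtain~\eqref{me}, note that $(2k,p-1)$ equals $2r$ if $v_2(p-1)>v_2(k)$ and equals $r$ otherwise. Finally, $V_0=\{0\}$ if and only if $(2k,p-1)=2$, which means that $r=1$, or that $r=2$ and $v_2(p-1)=1$.
\end{proof}

\begin{remark}
The primality of $p$ matters only in counting the set in~\eqref{rank}. Let $q\geq3$ and $K\cap\Q(\xi_q)=\Q$, and consider the odd $q$-periodic functions $\Z\to K$ supported on the integers prime to $q$. Use the $q$-th cyclotomic polynomial, of degree $\varphi(q)$, in place of $\Phi_p$, and let $c$, $m$ and the $m_j$ run over the reduced residues. The same proof shows that the solutions of $D_k(1,f)=0$ have codimension $\#\{\chi^k\mid\chi\text{ odd modulo }q\}$.
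\end{remark}

The proof also describes the space $V_0$ itself, and this leads to Theorem~\ref{mt2}.

\begin{corol}\label{crit}
Let $K$ be as in Theorem~\ref{mt} and let $f=\sum_{\chi\text{ odd}}a_\chi\chi\in V_K$, with $a_\chi\in\C$. Then $D_k(1,f)=0$ if and only if
\[
\sum_{\chi\text{ odd},\ \chi^k=\psi}a_\chi L(1,\chi)^k=0\qquad\text{for every character $\psi$ modulo $p$.}
\]
\end{corol}
\begin{proof}
By~\eqref{key}, the displayed sum is $(\pi/(2ip))^k$ times the coefficient of $\overline\psi$ in the expansion of $c\mapsto R_f(\xi_p^c)$ in characters. Now apply~\eqref{equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt2}]
The field $F:=\Q(\xi_{p-1})$ contains the values of all characters modulo $p$, and $F\cap\Q(\xi_p)=\Q$. Hence Corollary~\ref{crit} applies to every relation $\sum_{\chi\text{ odd}}a_\chi L(1,\chi)^k=0$ with $a_\chi\in F$.

(i) If the $\chi^k$ with $\chi\in S$ are distinct, the corollary splits a relation supported on $S$ into the equations $a_\chi L(1,\chi)^k=0$, so the relation is trivial. Conversely, let $\chi_1,\chi_2$ be odd with $\chi_1^k=\chi_2^k$. Then~\eqref{key} gives $R_{\chi_1}=\rho R_{\chi_2}$, where $\rho=L(1,\chi_1)^k/L(1,\chi_2)^k$. Both polynomials are non-zero and lie in $F[X]$, so $\rho\in F$.

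(ii) Two odd characters have the same $k$-th power if and only if the order of their quotient divides $(k,\frac{p-1}2)$. If $(2k,p-1)=2$, the claim therefore follows from (i). Suppose $(2k,p-1)=4$, and let $\lambda$ be the Legendre symbol modulo $p$. The corollary splits a rational relation into relations supported on the pairs $\{\chi,\lambda\chi\}$. So it suffices to show that $\theta^k\notin\Q$, where
\[
\theta:=\frac{L(1,\chi)}{L(1,\lambda\chi)}
=\frac{\sum_{m=1}^{p-1}\chi(m)P(\xi_p^m)}{\sum_{m=1}^{p-1}\lambda(m)\chi(m)P(\xi_p^m)}\in\Q(\xi_{p(p-1)}).
\]
First, $\theta$ is not a root of unity. Otherwise its order would divide the even number $p(p-1)$, giving $\theta^p\in F$. This contradicts (i) with exponent $p$ in place of $k$, because $\chi^p\neq(\lambda\chi)^p$.

Next, as $4\mid p-1$, there is an automorphism of $\Q(\xi_{p(p-1)})$ which fixes $\xi_p$ and sends $\xi_{p-1}$ to $-\xi_{p-1}$. The value of $\chi$ at a primitive root modulo $p$ is an odd power of $\xi_{p-1}$, so this automorphism exchanges $\chi$ and $\lambda\chi$ and sends $\theta$ to $1/\theta$. If $\theta^k$ were rational we would get $\theta^{2k}=1$, which we have just excluded.
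\end{proof}

\begin{thebibliography}{BBW73}

\bibitem[BBW73]{BBW}
A.~Baker, B.~J. Birch and E.~A. Wirsing, \emph{On a problem of Chowla}, J. Number Theory \textbf{5} (1973), 224--236.

\bibitem[BM17]{BM}
S.~Bettin and B.~Martin, \emph{On the non-vanishing of certain Dirichlet series}, arXiv:1704.08358 (2017).

\bibitem[Cho70]{Cho}
S.~Chowla, \emph{The nonexistence of nontrivial linear relations between the roots of a certain irreducible equation}, J. Number Theory \textbf{2} (1970), 120--123.

\bibitem[Dav00]{Dav}
H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem[Gir87]{Gir1}
K.~Girstmair, \emph{Character coordinates and annihilators of cyclotomic numbers}, Manuscripta Math. \textbf{59} (1987), 375--389.

\bibitem[Gir25]{Gir2}
K.~Girstmair, \emph{Hecke's inverse cotangent numbers}, arXiv:2503.01349 (2025).

\bibitem[Leo59]{Leo}
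H.-W. Leopoldt, \emph{\"Uber die Hauptordnung der ganzen Elemente eines abelschen Zahlk\"orpers}, J. Reine Angew. Math. \textbf{201} (1959), 119--149.

\bibitem[Oka77]{Oka}
T.~Okada, \emph{On a theorem of S.~Chowla}, Hokkaido Math. J. \textbf{6} (1977), 66--68.

\end{thebibliography}

\end{document}
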